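\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\oo}{\mathfrak o}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\val}{\operatorname{val}}
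\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}

\begin{document}

\title{The Hodge-Arakelov comparison isomorphism for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Mochizuki's Hodge-Arakelov comparison isomorphism, at every prime level $d$, from elliptic curves to all
principally polarized abelian varieties in characteristic zero. It identifies the theta functions of level $d$ on the
universal vector extension, of degree $<d$ in each fiber coordinate, with their values at the $d$-torsion points.
The coordinates are either general or, given real or complex multiplication unramified at $d$, the eigencoordinates.
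The proof reduces the statement to the nonvanishing of a Wronskian of theta functions, which we check modulo $d$.
We also give a criterion for the isomorphism to be integral at $d$, and show that over $\C$ evaluation is
exponentially close to an isometry in degrees up to a fixed multiple of $d$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $k$ of characteristic zero, with a
principal polarization $\Theta$. We say that a line bundle on $A$ has {\it level} $d$ if it is algebraically equivalent to
$\OO(d\Theta)$. Recall (see \cite[ch.\ I]{MM}) that the {\it universal vector extension} $A^\dagger$ is an extension of $A$ by
the vector group $H^1(A,\OO)^*$. The polarization identifies $H^1(A,\OO)$ with $\Lie(A)$, so a vector in $\Lie(A)$ gives
an affine function on each fiber of $A^\dagger\to A$, defined up to an additive constant. Every torsion point of $A$ has a
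unique torsion lift to $A^\dagger$. Hence, for $L$ of level $d$ we have an evaluation map
$$\ev:H^0(A^\dagger,L)\to H^0(A[d],L),$$
whose target has dimension $d^{2g}$.

The {\it Hodge-Arakelov comparison theorem} of Mochizuki \cite{M-HAT} concerns the case $g=1$, $L=\OO(d\cdot[\eta])$, where
$\eta$ is a torsion point with $d\eta\neq 0$. It states that $\ev$ restricts to an isomorphism on the sections of degree $<d$
along the fibers. The two sides are nonlinear versions of the de Rham and the \'etale cohomology, so this is an
analog over number fields of the comparison isomorphisms of complex and $p$-adic Hodge theory. An overview
is given in \cite{M-I} and \cite{M-II}.

The problem of extending this theorem to higher dimensions is raised in \cite[Introduction, \S5.2]{M-HAT}. As
Mochizuki points out, the literal analog is false: for $d,g\ge 2$ the sections of degree $<d$ form a space of dimension
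$d^g\binom{d+g-1}{g}<d^{2g}$. In this paper we solve the problem for prime $d$, by bounding the degree in each
coordinate separately. For a product of elliptic curves with its product coordinates such a statement follows formally from
Mochizuki's theorem. We prove it for every $(A,\Theta)$.

By a {\it frame} we mean a basis $v=(v_1,\ldots,v_g)$ of $\Lie(A)$. Let
$H^0(A^\dagger,L)^{<d}_v$ be the space of sections whose restriction to every fiber has degree $<d$ in each of
$v_1,\ldots,v_g$. Set $\Box_d=\{0,\ldots,d-1\}^g$. Viewing the $v_i$ as invariant vector fields, we define the {\it Wronskian}
$$W_v=\det\bigl(v_1^{a_1}\cdots v_g^{a_g}s_j\bigr)_{a\in\Box_d,\ 1\le j\le d^g}\in H^0(A,L^{d^g}),$$
where $(s_j)$ is a basis of $H^0(A,L)$, written in any local trivialization of $L$.

Sometimes there is a preferred frame. Suppose that $\oo\subset\End(A)$ is an order in a product of number fields, acting on
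$\Lie(A)$ through $g$ distinct characters. Then its eigenvectors form a frame, which we call an {\it eigenframe} of $\oo$.
It is unique up to rescaling and reordering, so the corresponding space of sections is canonical. This applies to
every abelian variety with multiplication by a totally real field of degree $g$, or by a CM field of degree $2g$.
We write $\tau_x$ for the translation by $x$.

\medskip

\noindent
{\bf Theorem A}. {\it Let $(A,\Theta)$ be any principally polarized abelian variety over $k$, let $L$ have level $d$, and let
$p$ be a prime. Assume that one of the following holds:

\noindent
(i) $d=p$, and $v$ is a general frame;

\noindent
(ii) $d=p$, and $v$ is an eigenframe of an order $\oo$ with discriminant prime to $p$;

\noindent
(iii) $d$ is a power of $p$, and $v$ is an eigenframe of an order $\oo$ such that $\oo\ot\Z_p$ is a product of copies of $\Z_p$.

\noindent
Then $W_v\neq 0$, and for $x\in A(k)$ the map
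$$\ev:H^0(A^\dagger,\tau_x^*L)^{<d}_v\to H^0(A[d],\tau_x^*L)$$
is an isomorphism if and only if $W_v(x)\neq 0$.
}

\medskip

In particular, the map is an isomorphism for a Zariski dense set of torsion points $x$. For $g=1$ the condition
$W_v(x)\neq 0$ becomes Mochizuki's condition on $\eta$. Some assumption on the frame is necessary, and the assumption on
the discriminant in (ii) cannot be dropped (see the end of Sec.\ \ref{box-sec}).

The proof also gives a statement about the total degree, in which no frame appears.

\medskip

\noindent
{\bf Corollary B}. {\it Let $d$ be a prime power and let $L$ be a general line bundle of level $d$ on $A$. For every $r\ge 0$,
the image under $\ev$ of the sections of total degree $\le r$ has dimension at least
$$d^g\cdot\#\{a\in\Box_d \mid a_1+\ldots+a_g\le r\},$$
with equality when $(A,\Theta)$ is a product of elliptic curves. In particular, $\ev$ is surjective on the sections of degree
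$\le g(d-1)$. Equivalently, at a general point of $A$ all divisors in $|d\Theta|$ have multiplicity $\le g(d-1)$.
}

\medskip

The last bound should be compared with the bound $gd$ of Ein and Lazarsfeld \cite{EL}, which is valid at all points.
For $r<d$ Corollary B amounts to the separation of $r$-jets at a general point, which belongs to a known circle of results
(see \cite{Alv} and the references there).

The link between $\ev$ and the Wronskian exists over any base and for any polarization. Let $L$ be an ample line bundle on
an abelian scheme $A$ over a noetherian ring $R$, and let $A[L]$ be the kernel of $\phi_L:A\to A^\vee$. To a finite flat
subscheme $Z$ of the formal group $\wh{A}$ we attach in Sec.\ \ref{ext-sec} an $R$-module $H(L,Z)$ with a map
$\ev_Z:H(L,Z)\to H^0(A[L],L)$. If $R=k$ and $Z$ is given by $z_1^d=\ldots=z_g^d=0$ in the additive coordinates dual to $v$,
then $H(L,Z)=H^0(A^\dagger,L)^{<d}_v$. For $q=p^e$ and a closed point $y$ of a variety in characteristic $p$, we denote by
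$y^{[q]}$ the subscheme defined by the $q$th powers of the functions vanishing at $y$.

\medskip

\noindent
{\bf Theorem C}. {\it (i) Set $V=H^0(A,L)$, and let $j_Z:V\to H^0(Z,L)$ be the restriction map. Then $\ev_Z$ is canonically
isomorphic to the map
$$\id\ot j_Z^*:V\ot H^0(Z,L)^*\to V\ot V^*.$$

\noindent
(ii) Assume that $R$ is local with residue characteristic $p$, and that on the geometric closed fiber $L$ has level $q=p^e$
with respect to a principal polarization and $Z$ is equal to $0^{[q]}$. Then $\ev_Z$ is an isomorphism if and only if
no effective divisor $D$ on this fiber with $\OO(qD)\simeq L$ passes through the origin.
}

\medskip

In the case of good reduction, part (ii) applies to an integral model at $p$ of the map in Theorem A (see Lemma \ref{box-lem}).
It also gives a comparison isomorphism in characteristic $p$, with no choice of a frame and no assumption of ordinarity.

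Note that the proof in \cite{M-HAT} compares degrees of vector bundles on the compactified moduli stack of elliptic curves,
whereas our argument deals with one abelian variety at a time. The identification of $H^0(A[L],L)$ with $V\ot V^*$ is
a form of Mumford's theorem on representations of theta groups \cite{Mum-eq}. The restriction of the Poincar\'e bundle to
infinitesimal neighborhoods, which defines $H(L,Z)$, is familiar from the theory of the logarithm sheaves (see e.g.,
\cite{Sch}). For $g=1$ the structure of the de Rham side is related to the crystalline theta object of \cite{M-II}, and the role
of Frobenius and Verschiebung in the comparison theorem is studied in \cite{M-p}. The restriction to $y^{[q]}$ is the
Frobenius jet map of Musta\c{t}\u{a} and Schwede \cite{MS}. The point of the proof of Theorem A is that the scheme
$z_1^p=\ldots=z_g^p=0$, which is not a subgroup in characteristic zero, specializes to the Frobenius kernel. Since $p$ is
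prescribed by the level, we have to allow $A$ to have bad reduction.

Finally, let $k=\C$, and give $L$ a hermitian metric with invariant curvature. For $f\in H^0(A^\dagger,L)$ let $\|f\|_\dR$
(resp., $\|f\|_\et$) be the $L^2$-norm of $f$ on the maximal compact subgroup of $A^\dagger(\C)$ (resp., on $A[d]$), with respect to
the Haar measure of mass $1$. Let $\delta$ be the minimal value of the hermitian form of $\Theta$ on nonzero periods.

\medskip

\noindent
{\bf Theorem D}. {\it For $0<c<\pi\delta/4$ there exist $C,\epsilon>0$ such that for all $d\ge 1$, all $L$ of level $d$, and all
$f\in H^0(A^\dagger,L)$ of total degree $\le cd$, one has
$$\bigl|\,\|f\|_\et^2-\|f\|_\dR^2\,\bigr|\le Ce^{-\epsilon d}\|f\|_\dR^2.$$
}

For $g=1$, closely related metrics are compared in \cite{M-HAT}. We deduce Theorem D from an exact formula for the Gram matrix
as a Gaussian sum over the periods (see Proposition \ref{gram-prop}), of the type known in time-frequency analysis as Janssen's
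representation \cite{Jan}. The constant $\pi\delta/4$ is the one in Lazarsfeld's bound for the Seshadri constant \cite{Laz}.

Two questions remain open. First, we do not know whether Theorem A(i) holds for composite $d$ on every $(A,\Theta)$; it does on a
general one (see Sec.\ \ref{fact-sec}). Secondly, our integral statements are about abelian schemes, and we do not construct
an analog of the Gaussian poles by which Mochizuki extends his isomorphism to the boundary of the moduli space.

\section{Evaluation at torsion points and jets of theta functions}

\subsection{The extension associated with a line bundle}\label{ext-sec}

Let $A$ be an abelian scheme of relative dimension $g$ over a noetherian ring $R$, and let $L$ be an ample line bundle on $A$.
We assume throughout that $L$ is trivialized along the zero section, which is always possible locally on the base.
The module $V=H^0(A,L)$ is projective, and its formation commutes with base change. If its rank is $\chi$, then $A[L]$ is finite and
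flat of order $\chi^2$. By a subscheme of $\wh{A}$ we mean a closed subscheme of some infinitesimal neighborhood of the zero section.

Let $m,p_1,p_2:A\times A\to A$ be the sum and the projections, and set
$$\BB=p_1^*L\ot p_2^*L\ot m^*L^{-1}.$$
This is the pull-back of the Poincar\'e bundle under $(-\phi_L)\times\id$. Thus, for an $R$-algebra $R'$ and $x\in A(R')$, the
restriction $\BB_x$ of $\BB$ to $x\times A$ defines a commutative extension of $A_{R'}$ by $\Gm$. We denote by $A^\dagger_L(R')$ the
group of pairs $(x,\ga)$, where $\ga$ is a splitting of this extension over $\wh{A}_{R'}$. We can view $\ga$ as an isomorphism
$$\ga:\tau_x^*L\to x^*L\ot L \ \text{ over } \wh{A}_{R'}.$$
If $x\in A[L](R')$, then the extension has a unique splitting $\ga_x$ over the whole of $A_{R'}$. The map $x\mapsto(x,\ga_x)$ is a
homomorphism $A[L]\to A^\dagger_L$.

For a subscheme $Z\subset\wh{A}$, finite and flat over $R$, we set
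$$\PP_Z=p_{1*}(\BB|_{A\times Z}), \qquad H(L,Z)=\Hom(\PP_Z,L).$$
A point $(x,\ga)$ of $A^\dagger_L$ gives a vector $\ga|_Z\in x^*\PP_Z$, so an element $f\in H(L,Z)$ has a value
$$f(x,\ga):=f(\ga|_Z)\in x^*L.$$
Taking the values at the points $(x,\ga_x)$ we get the map $\ev_Z:H(L,Z)\to H^0(A[L],L)$.

Now assume that $R$ is a field of characteristic zero. A frame $v$ determines coordinates $z_1,\ldots,z_g$ on $\wh{A}$ in which
the group law is additive and $v_i=\partial/\partial z_i$. We call a finite subset $\Sigma\subset\Z_{\ge 0}^g$ a {\it staircase} if the
monomials $z^a$, $a\notin\Sigma$, span an ideal in the polynomial ring. We denote by $Z(v,\Sigma)\subset\wh{A}$ the subscheme
defined by these monomials.

\begin{lem}\label{univ-lem}
Over a field of characteristic zero, $A^\dagger_L$ is the universal vector extension of $A$, and $x\mapsto(x,\ga_x)$ is the torsion lift.
The space $H(L,Z(v,\Sigma))$ is the space of sections of $L$ on $A^\dagger_L$ whose restrictions to the fibers involve only the
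monomials with exponents in $\Sigma$, in the coordinates given by $v$.
\end{lem}

\begin{proof}
In characteristic zero a splitting over the formal group is the same as a splitting of the extension of Lie algebras. By
\cite[ch.\ I, \S2]{MM}, extensions of $A$ by $\Gm$ with such a splitting are classified by the universal vector extension of
$A^\vee$. So $A^\dagger_L$ is the pull-back of the latter under $-\phi_L$. This isogeny induces an isomorphism on $H^1(\OO)$,
hence the pull-back is universal. Its vector group $\Hom(\wh{A},\Gm)=\Lie(A)^*$ is identified with $H^1(A,\OO)^*$ through the
differential of $\phi_L$, up to sign. For $L$ of level $d$ this is a scalar multiple of the identification used in the introduction.
The lift $(x,\ga_x)$ is torsion because it depends additively on $x$.

Choose a section $\ga_0$ of $A^\dagger_L\to A$ over an affine open subset. The points above this subset are given by
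$\ga=\ga_0\exp(\sum u_iz_i)$, and $u_i$ is the fiber coordinate corresponding to $v_i$. For $Z=Z(v,\Sigma)$ the bundle $\PP_Z$ has
the local basis $(\ga_0z^a)_{a\in\Sigma}$, and
$$\ga|_Z=\sum_{a\in\Sigma}\frac{u^a}{a!}\cdot\ga_0z^a.$$
Thus, the dual basis of $\PP_Z^\vee$ gives the functions $u^a/a!$, $a\in\Sigma$.
\end{proof}

\subsection{Factorization of the evaluation map}\label{fact-sec}

We return to an arbitrary $R$ and describe separately the source and the target of $\ev_Z$.

\begin{lem}\label{sigma-lem}
There is an isomorphism $\sigma:V\ot H^0(Z,L)^*\to H(L,Z)$ such that
\begin{equation}\label{sigma-eq}
\sigma(s\ot\mu)(x,\ga)=\mu\bigl(\ga(\tau_x^*s)|_Z\bigr).
\end{equation}
\end{lem}

\begin{proof}
Set $\omega_Z=\Hom_R(\OO_Z,R)$. For a line bundle $\NN$ on $A\times Z$, the natural pairing identifies the dual of $p_{1*}\NN$ with
$p_{1*}(\NN^{-1}\ot p_2^*\omega_Z)$. Applying this to $\BB$ we get
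$$H(L,Z)=H^0\bigl(A\times Z,\ m^*L\ot p_2^*(L^{-1}\ot\omega_Z)\bigr).$$
We have $H^0(Z,L^{-1}\ot\omega_Z)=H^0(Z,L)^*$, and this module is projective. Since $(m,p_2)$ is an automorphism of $A\times Z$, the
map $\sigma(s\ot\mu)=m^*s\cdot p_2^*\mu$ is an isomorphism. Pairing with $\ga|_Z$ gives \eqref{sigma-eq}.
\end{proof}

The splittings $\ga_x$ form an isomorphism $m^*L\simeq p_1^*L\ot p_2^*L$ over $A[L]\times A$. For $s\in V$ we denote by
$\Delta(s)\in H^0(A[L],L)\ot V$ the image of $m^*s$ under this isomorphism.

\begin{lem}\label{kappa-lem}
The map
$$\kappa:V\ot V^*\to H^0(A[L],L): s\ot\mu\mapsto(\id\ot\mu)\Delta(s)$$
is an isomorphism.
\end{lem}

\begin{proof}
Both modules are projective of finite rank, and $\kappa$ commutes with base change, so we can assume that $R$ is an algebraically
closed field. Consider the line bundle
$$\NN=m^*L\ot p_2^*L^{-1}=p_1^*L\ot\BB^{-1}$$
on $A\times A$. By the K\"unneth formula for the pair of maps $(m,p_2)$, we have an isomorphism
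\begin{equation}\label{kun-eq}
V\ot H^g(A,L^{-1})\to H^g(A\times A,\NN): s\ot\xi\mapsto m^*s\cup p_2^*\xi.
\end{equation}

On the other hand, the only nonzero direct image of the Poincar\'e bundle on $A^\vee$ is the $g$th one, and it is the
one-dimensional skyscraper sheaf at the origin (see \cite[\S13]{Mum-AV}). Since $\phi_L$ is flat, it follows that $R^ip_{1*}\NN=0$ for
$i\neq g$, and that $R^gp_{1*}\NN$ is annihilated by the ideal of $A[L]$. The top direct image commutes with base change, so the restriction
to $A[L]\times A$ gives an isomorphism
\begin{equation}\label{res-eq}
H^g(A\times A,\NN)\to H^g(A[L]\times A,\NN)\simeq H^0(A[L],L)\ot H^g(A,\OO),
\end{equation}
where the last identification is induced by the $\ga_x$. The composition of \eqref{kun-eq} and \eqref{res-eq} sends $s\ot\xi$ to
$\Delta(s)\cup\xi$. By Serre duality, the pairing $V\ot H^g(A,L^{-1})\to H^g(A,\OO)$ is perfect, so this composition is $\kappa$
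tensored with the line $H^g(A,\OO)$.
\end{proof}

\begin{proof}[Proof of Theorem C(i)]
Substituting $\ga=\ga_x$ into \eqref{sigma-eq} we get
$$\ev_Z\sigma(s\ot\mu)=(\id\ot\mu j_Z)\Delta(s)=\kappa(s\ot j_Z^*\mu).$$
Thus, $\ev_Z=\kappa\circ(\id\ot j_Z^*)\circ\sigma^{-1}$.
\end{proof}

Let $R=k$, let $\Sigma$ be a staircase with $\chi$ elements, and let $(s_j)$ be a basis of $V$. Multiplying all $s_j$ by a function $h$
multiplies the matrix $(v^as_j)_{a\in\Sigma,j}$ by a triangular matrix with $h$ on the diagonal. Hence, its determinant is a well defined
section $W_{v,\Sigma}$ of $L^\chi$. Up to rescaling the rows, the value of this matrix at $x$ is the matrix of $j_{Z(v,\Sigma)}$ for
$\tau_x^*L$. So we obtain the following criterion.

\begin{cor}\label{wron-cor}
The map $\ev_{Z(v,\Sigma)}$ for the line bundle $\tau_x^*L$ is an isomorphism if and only if $W_{v,\Sigma}(x)\neq 0$.
\end{cor}

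\begin{rems}
1. For $g=1$, $\deg L=d$ and $Z=d\cdot[0]$, the map $j_Z$ is an isomorphism exactly when $L\not\simeq\OO(d\cdot[0])$. This recovers
Mochizuki's theorem as stated in the introduction.

\noindent
2. For a product of elliptic curves with its product frame, the matrix defining $W_v$ is a tensor product of Wronskian matrices of
the factors. Since $W_v\neq 0$ is an open condition, the conclusion of Theorem A holds for any given $d$ if both $(A,\Theta)$ and $v$ are
general. This argument gives no information about a prescribed $A$, or about eigenframes.

\noindent
3. Let $k=\C$, and assume that $v_1$ is tangent to a Zariski dense one-parameter subgroup. The theta functions remain linearly independent on
this subgroup, so their ordinary Wronskian along $v_1$ is nonzero. Hence, Corollary \ref{wron-cor} gives, for every polarization, a comparison
isomorphism that uses only one fiber coordinate. However, at level $d$ it needs degrees up to $d^g-1$, and it is not compatible with products.
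\end{rems}

\section{Nonvanishing of the Wronskian}

\subsection{Restriction to Frobenius kernels}

In this subsection we work over an algebraically closed field $\F$ of characteristic $p$, and fix $q=p^e$. Let $Y$ be a smooth irreducible
variety, $F:Y\to Y'$ its $e$th relative Frobenius morphism, $M$ a line bundle on $Y$, and $U\subset H^0(Y,M)$ a finite-dimensional subspace.
The scheme $y^{[q]}$ is the fiber of $F$ over $F(y)$, so the restriction map $U\to H^0(y^{[q]},M)$ is the fiber at $F(y)$ of the map of
vector bundles
\begin{equation}\label{frob-eq}
U\ot\OO_{Y'}\to F_*M.
\end{equation}
In particular, it is an isomorphism for general $y$ if and only if a basis of $U$ is a basis of the space of rational sections of $M$ over
the field $\F(Y)^q$.

\begin{lem}\label{ab-lem}
Let $M$ be a line bundle of level $q$ on a principally polarized abelian variety $B$ over $\F$. Then the map
$H^0(B,M)\to H^0(y^{[q]},M)$ is an isomorphism if and only if $y$ lies on none of the finitely many effective divisors $D$ with
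$\OO(qD)\simeq M$.
\end{lem}

\begin{proof}
Since $\F$ is perfect, base change gives a bijection $N\mapsto N'$ from $\Pic(B)$ to $\Pic(B')$, and $F^*N'\simeq N^q$. The group
$\Pic^0(B)$ is divisible with finite $q$-torsion, and the N\'eron-Severi group is torsion free. So $M$ has a finite nonempty set of $q$th
roots, and all of them have level $1$. Each root has one-dimensional $H^0$ and no higher cohomology. The divisors $D$ in the statement are the
zero loci of their sections.

The morphism $F$ is a torsor under the finite commutative group scheme $\ker F$, and $F_*\OO_B$ is the bundle associated with the regular
representation. The composition factors of this representation are characters, and all characters occur. Characters of $\ker F$ correspond to
line bundles on $B'$ with trivial pull-back (see \cite[\S15]{Mum-AV}). Hence, if $N$ is one root of $M$, then $F_*M=N'\ot F_*\OO_B$ has a
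filtration by subbundles with quotients $N_i'$, where $N_i$ runs through all the $q$th roots of $M$, with repetitions.

Because $H^1(N_i')=0$, the induced filtration on $H^0(B,M)$ has the quotients $H^0(N_i')$. Thus, for $U=H^0(B,M)$ the map \eqref{frob-eq} is
triangular, and its diagonal entries are the nonzero sections of the $N_i'$. Such a section vanishes at $F(y)$ exactly when the section of
$N_i$ vanishes at $y$.
\end{proof}

\begin{proof}[Proof of Theorem C(ii)]
By part (i), $\ev_Z$ is an isomorphism if and only if $j_Z$ is. The latter is a map between free modules of rank $q^g$, so this can be checked
on the geometric closed fiber, where Lemma \ref{ab-lem} applies.
\end{proof}

To handle bad reduction we need a version of Lemma \ref{ab-lem} for an extension $\rho:G\to B$ of $B$ by a torus $T$. Let $X$ be the character
group of $T$. We have $\rho_*\OO_G=\bigoplus_{u\in X}P_u$, where $P_u\in\Pic^0(B)$ is the summand on which the translations by $T$ act through $u$.

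\begin{lem}\label{semiab-lem}
Let $B$ and $M$ be as in Lemma \ref{ab-lem}, and let $S\subset X$ be any set of representatives for $X/qX$. Then for general $y\in G(\F)$ the map
$$\bigoplus_{u\in S}H^0(B,M\ot P_u)\to H^0(y^{[q]},\rho^*M)$$
is an isomorphism.
\end{lem}

\begin{proof}
A basis of $X$ and a rational section of $\rho$ give $\F(G)=\F(B)(t_1,\ldots,t_n)$. After choosing a rational trivialization of $M$, a basis of
$H^0(B,M\ot P_u)$ takes the form $(h_{u,i}t^u)_i$, with $h_{u,i}\in\F(B)$. By Lemma \ref{ab-lem} for $M\ot P_u$, for each $u$ the functions
$h_{u,i}$ form a basis of $\F(B)$ over $\F(B)^q$. Hence, they also form a basis of $\F(B)(t_1^q,\ldots,t_n^q)$ over
$$\F(B)^q(t_1^q,\ldots,t_n^q)=\F(G)^q.$$
The monomials $t^u$, $u\in S$, form a basis of $\F(G)$ over $\F(B)(t_1^q,\ldots,t_n^q)$. So the products $h_{u,i}t^u$ form a basis of $\F(G)$
over $\F(G)^q$, as required.
\end{proof}

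\subsection{Lifting to characteristic zero}

Let $K$ be a finite extension of $\Q_p$, with the ring of integers $R$ and the valuation normalized by $\val(p)=1$. Let $A$ be a principally
polarized abelian variety over $K$ with semistable reduction, and let $L$ be a line bundle of level $q$ on $A$. We denote by $\GG$ the formal
group over $R$ of the N\'eron model of $A$. By semistability, $\GG$ commutes with finite extensions of $K$, and below we make such extensions freely.

We use the following facts on Raynaud's uniformization and on Fourier expansions of theta functions (see \cite[ch.\ II]{FC},
\cite[\S\S1, 5, 6]{BL}). After extending $K$, there exist an abelian scheme $B$ over $R$, a line bundle $N$ on $B$ defining a principal
polarization, and an extension $\rho:G\to B$ by a split torus $T$ over $R$, such that the formal group of $G$ is $\GG$. There is an
\'etale analytic homomorphism
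$$\varpi:G_K^{\mathrm{an}}\to A^{\mathrm{an}},$$
inducing the identity on $\GG_K$, and an isomorphism $\varpi^*L\simeq\rho^*N^q$. With $X$ and $P_u$ as before, every $s\in H^0(A,L)$ has an
everywhere convergent expansion
$$\varpi^*s=\sum_{u\in X}s_u, \qquad s_u\in H^0(B_K,N^q\ot P_u).$$
We measure the valuation of $s_u$ using the lattice $H^0(B,N^q\ot P_u)$.

The principal polarization identifies $\ker\varpi$ with $X$, and $H^0(A,L)$ consists of all the series invariant under this group. An element
$u'\in X$ acts by isomorphisms from the space of $u$th coefficients to the space of $(u+qu')$th coefficients, which shift valuations by
$$b(u,u')+q\bigl(b(u',u')/2+l(u')\bigr).$$
Here $b$ is a positive definite symmetric bilinear form and $l$ is a linear form on $X$, both with values in $\Q$. Setting
$Q(u)=b(u,u)/(2q)+l(u)$, we can state what we need as follows:

\smallskip

\noindent
(U1) for any set $S$ of representatives for $X/qX$, the map $s\mapsto(s_u)_{u\in S}$ is an isomorphism from $H^0(A,L)$ to
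$\bigoplus_{u\in S}H^0(B_K,N^q\ot P_u)$;

\noindent
(U2) for every $s$, the quantity $\val(s_u)-Q(u)\in\Q\cup\{\infty\}$ depends only on $u\bmod qX$.

\begin{prop}\label{lift-prop}
Let $Z\subset\GG$ be a subscheme, finite and flat over $R$, with the special fiber $0^{[q]}$. Then for general $x\in A(\ov{K})$ the
restriction map
$$H^0(A_{\ov{K}},L)\to H^0(x+Z_{\ov{K}},L)$$
is an isomorphism.
\end{prop}

\begin{proof}
These maps are the fibers of a map between vector bundles of rank $q^g$ on $A$, so it is enough to find one such $x$.

Choose $w\in\Hom(X,\Q)$ such that $Q+w$ has a unique minimum on each coset of $qX$. This is possible, since for $w$ in a bounded set
all the minima lie in a fixed finite subset of $X$, and so we only have to avoid finitely many affine hyperplanes. Let $S$ be the set of the
points of minimum. Extending $K$, we find $t\in T(K)$ with $\val(u(t))=w(u)$ for all $u\in X$. For $s\in H^0(A,L)$ let us set
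$$\wt{s}=\tau_t^*\varpi^*s=\sum_{u\in X}u(t)s_u.$$

For each $u\in S$ choose an $R$-basis $(h_{u,i})_i$ of $H^0(B,N^q\ot P_u)$. By (U1), there is a unique section $s^{u,i}\in H^0(A,L)$ such
that the $u$th coefficient of $\wt{s}^{\,u,i}$ is $h_{u,i}$, while its other coefficients indexed by $S$ are zero. These sections form a
basis of $H^0(A,L)$. By (U2), the $u'$th coefficient of $\wt{s}^{\,u,i}$ is zero for $u'\notin u+qX$, and for $u'\in u+qX$ it has the valuation
$$(Q+w)(u')-(Q+w)(u).$$
This number is positive for $u'\neq u$ and tends to infinity with $u'$. Hence, $\wt{s}^{\,u,i}$ is a section of $\rho^*N^q$ over the $p$-adic
completion of $G$, and its reduction is that of $h_{u,i}$.

The reductions of the $h_{u,i}$ form a basis of the space considered in Lemma \ref{semiab-lem}. After one more extension of $K$, a point
satisfying the conclusion of that lemma lifts to $y\in G(R)$. The scheme $y+Z$ is finite over $R$, so we can restrict the sections
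$\wt{s}^{\,u,i}$ to it. By Nakayama's lemma, the restrictions form a basis of the free $R$-module $H^0(y+Z,\rho^*N^q)$. Inverting $p$, we see
that $x=\varpi(t+y)$ has the required property.
\end{proof}

\subsection{Reduction of the box}\label{box-sec}

We still have to show that $Z(v,\Box_q)$ has a model to which Proposition \ref{lift-prop} applies. This needs an argument, since the additive
coordinates $z_i$ are not defined over $R$.

\begin{lem}\label{box-lem}
Let $v$ be an $R$-basis of $\Lie(\GG)$. Assume either that $q=p$, or that $\GG$ is a product of one-dimensional formal groups with the Lie
algebras $Rv_i$. Then $Z(v,\Box_q)\subset\GG_K$ is the generic fiber of a finite flat subscheme $Z\subset\GG$ with the special fiber $0^{[q]}$.
\end{lem}

\begin{proof}
In the second case let $y_i$ be a coordinate on the $i$th factor. Then $z_i$ is $y_i$ times an invertible series over $K$, so we can define $Z$ by
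$y_1^q=\ldots=y_g^q=0$.

Now assume that $q=p$. Choose coordinates $y_1,\ldots,y_g$ on $\GG$ with $(v_iy_j)(0)=\delta_{ij}$, and consider the map
$$\psi:R[[y_1,\ldots,y_g]]\to R^{\Box_p}: h\mapsto\bigl((v^ah)(0)\bigr)_{a\in\Box_p}.$$
By the Leibniz rule, $\ker\psi$ is an ideal, and it contains $(y_1,\ldots,y_g)^{g(p-1)+1}$. Let $Z$ be the corresponding subscheme. Writing
$|a|=a_1+\ldots+a_g$, we have
$$(v^ay^{a'})(0)=0 \ \text{ for } |a|<|a'|, \qquad (v^ay^{a'})(0)=a!\,\delta_{a,a'} \ \text{ for } |a|=|a'|.$$
For $a\in\Box_p$ the number $a!$ is a unit in $R$, so $\psi$ is surjective. Hence, $\OO_Z$ is free of rank $p^g$, and each fiber of $Z$ is
defined by the kernel of the corresponding base change of $\psi$. Over $K$ we have $v_i=\partial/\partial z_i$, so this kernel is
$(z_1^p,\ldots,z_g^p)$. Over the residue field derivations commute with the multiplication by $p$th powers, so the kernel contains
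$(y_1^p,\ldots,y_g^p)$. These two ideals have the same colength $p^g$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{univ-lem} and Corollary \ref{wron-cor}, we only have to prove that $W_v\neq 0$. Choose a finitely generated subfield
$k_0\subset k$ over which $A$, $\Theta$ and $L$ are defined, as well as the action of $\oo$ and the frame $v$ in cases (ii) and (iii). Since
$\Q_p$ has infinite transcendence degree, $k_0$ embeds into a finite extension $K$ of $\Q_p$. Enlarging $K$, we can assume that $A_K$ has
semistable reduction. By Proposition \ref{lift-prop}, we have $W_v\neq 0$ for every frame over $K$ satisfying the assumptions of
Lemma \ref{box-lem} with $q=d$.

In case (i) the condition $W_v\neq 0$ defines an open subset in the variety of frames over $k_0$, which is geometrically irreducible. This
subset is nonempty, because any $R$-basis of $\Lie(\GG)$ gives a $K$-point of it.

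In case (ii) the order $\oo$ acts on the N\'eron model, and hence on $\Lie(\GG)$. The algebra $\oo\ot R$ is \'etale over $R$, so after extending
$K$ it becomes a product of copies of $R$. Its idempotents decompose $\Lie(\GG)$ into the eigenspaces of $\oo$, which have rank $\le 1$. Thus,
after rescaling the $v_i$, the eigenframe is an $R$-basis of $\Lie(\GG)$. Rescaling multiplies $W_v$ by a nonzero constant.

In case (iii) we note that the action of $\oo$ on $\GG$ extends to $\oo\ot\Z_p$. The idempotents of this ring decompose $\GG$ itself into a
product of formal groups of dimension $\le 1$, and the Lie algebras of the nonzero factors are generated by multiples of the $v_i$. So the
second case of Lemma \ref{box-lem} applies.
\end{proof}

\begin{proof}[Proof of Corollary B]
The sections of total degree $\le r$ correspond to the $r$th infinitesimal neighborhood of the origin. By Theorem C(i), for the line bundle
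$\tau_x^*L$ their image under $\ev$ has dimension $d^g$ times the rank of the $r$-jet map of $H^0(A,L)$ at $x$. The generic value of this rank
does not change under field extensions, so we can pass to a $p$-adic field as above. Choose any coordinates $y_i$ on $\GG$ and apply
Proposition \ref{lift-prop} to the subscheme $y_1^d=\ldots=y_g^d=0$. We see that for general $x$ the image of the $r$-jet map surjects onto
$$\ov{K}[[y_1,\ldots,y_g]]/\bigl((y_1^d,\ldots,y_g^d)+(y_1,\ldots,y_g)^{r+1}\bigr),$$
which gives the required bound. For a product of elliptic curves $H^0(A,L)$ has a basis with the leading terms $z^a$, $a\in\Box_d$, at a
general point, so the bound is attained. Finally, surjectivity of $\ev$ in degree $\le r$ is equivalent to injectivity of the $r$-jet map, that is,
to the absence of divisors in $|L|$ with multiplicity $>r$ at $x$.
\end{proof}

\begin{rem}
Let $A=E\times E$ for a complex elliptic curve $E$, and let $\oo$ be generated by the permutation of the factors. This order has discriminant $4$,
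and its eigenframe is $v_1=\partial_1+\partial_2$, $v_2=\partial_1-\partial_2$. For $L=\OO(2\Theta)$ the space of sections is spanned by
$1$, $\wp(z_1)$, $\wp(z_2)$, $\wp(z_1)\wp(z_2)$. Each of these functions satisfies
$$v_1v_2s=\frac{\wp''(z_1)}{\wp'(z_1)}\partial_1s-\frac{\wp''(z_2)}{\wp'(z_2)}\partial_2s.$$
Hence, $W_v=0$, and for $d=2$ and this frame the evaluation map is not an isomorphism for any $x$.
\end{rem}

\section{Comparison of the hermitian structures}

\subsection{Gram matrices}

Let $A=\C^g/\La$, with the coordinates chosen so that the hermitian form of $\Theta$ is $z\cdot\ov{w}=\sum z_i\ov{w}_i$. Then $\La$ has
covolume $1$ for the Lebesgue measure, which we denote by $\nu$. For $x\in\C^g$ and an entire function $h$ we set
$$(U_xh)(z)=\exp\bigl(-\pi d(z\cdot\ov{x}+|x|^2/2)\bigr)h(z+x).$$
The operators $U_xU_y$ and $U_{x+y}$ differ by a constant of absolute value $1$, and
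\begin{equation}\label{U-eq}
(U_xh)(z)\ov{(U_xh')(z)}\,e^{-\pi d|z|^2}=h(z+x)\ov{h'(z+x)}\,e^{-\pi d|z+x|^2}.
\end{equation}
In particular, they are unitary on the Fock space of entire functions, with the product
$$\lan h,h'\ran_F=d^g\int_{\C^g}h\ov{h'}e^{-\pi d|z|^2}\nu.$$
This space has the orthonormal basis $e_a=((\pi d)^{|a|}/a!)^{1/2}z^a$. For any power series $h$ we denote by $\mu_a(h)$ the coefficient of
$e_a$ in $h$.

By the Appell-Humbert theorem, a line bundle $L$ of level $d$ is given by a unitary semicharacter $\alpha$ of $\La$. The operators
$\alpha(\la)^{-1}U_\la$ define an action of $\La$ on entire functions, and $V=H^0(A,L)$ is the space of invariants. The metric on $L$ is
$|s|^2e^{-\pi d|z|^2}$, and we write $\lan s,s'\ran$ for the corresponding $L^2$-product on $A$.

In this trivialization the factor of automorphy of $\BB_x$ is the character $\la\mapsto\exp(-\pi d\,x\cdot\ov{\la})$, so the splittings over $\wh{A}$
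are the exponentials of linear functions of $z$. Replacing $x$ by $x+\la$ multiplies the expression for a splitting by $\exp(-\pi d\,z\cdot\ov{\la})$.
Hence, the formula
$$\ga_x=\exp(-\pi d\,z\cdot\ov{x})$$
defines a continuous homomorphic section $A(\C)\to A^\dagger(\C)$. Its image is the maximal compact subgroup, and on $A[d]$ it is the torsion lift.
For $s\in V$ set $f_{s,a}=\sigma(s\ot\mu_a)$, where we can use any infinitesimal neighborhood of order $\ge|a|$ as $Z$. By \eqref{sigma-eq},
\begin{equation}\label{value-eq}
f_{s,a}(x,\ga_x)\,e^{-\pi d|x|^2/2}=\mu_a(U_xs).
\end{equation}

\begin{prop}\label{gram-prop}
For $s,s'\in V$ and $a,b\in\Z_{\ge 0}^g$ one has
$$\lan f_{s,a},f_{s',b}\ran_\dR=\lan s,s'\ran\cdot\delta_{a,b}, \qquad
\lan f_{s,a},f_{s',b}\ran_\et=\lan s,s'\ran\cdot\sum_{\la\in\La}\alpha(\la)^{-1}\lan U_\la e_b,e_a\ran_F.$$
\end{prop}

\begin{proof}
The function $(U_xs)(z)\ov{(U_xs')(w)}$ is $\La$-periodic in $x$. Its average over $x\in A$ is holomorphic in $z$ and antiholomorphic in $w$. By
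\eqref{U-eq}, for $z=w$ this average is $\lan s,s'\ran e^{\pi d|z|^2}$. So it is equal to
$$\lan s,s'\ran e^{\pi d\,z\cdot\ov{w}}=\lan s,s'\ran\sum_ae_a(z)\ov{e_a(w)}.$$
Comparing the coefficients and using \eqref{value-eq} we get the first formula.

The operators $U_x$, for $x\in d^{-1}\La$, give the unitary representation of the theta group on $V$, which is irreducible (by \cite{Mum-eq}, or by
Lemma \ref{kappa-lem}). Let $(s_j)$ be an orthonormal basis of $V$. Schur's orthogonality relations give
\begin{equation}\label{schur-eq}
\lan f_{s,a},f_{s',b}\ran_\et=\lan s,s'\ran\cdot d^{-g}\sum_j\mu_a(s_j)\ov{\mu_b(s_j)}.
\end{equation}
Next, the series $\vartheta_b=\sum_{\la}\alpha(\la)^{-1}U_\la e_b$ converges locally uniformly to an element of $V$. For $s\in V$ we have
$|s(z)|=O(e^{\pi d|z|^2/2})$, so we can unfold the integral over $A$ and then integrate the Taylor series of $s$ over large balls. This gives
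$$\lan s,\vartheta_b\ran=\int_{\C^g}s\,\ov{e_b}\,e^{-\pi d|z|^2}\nu=d^{-g}\mu_b(s).$$
Therefore, $\vartheta_b=d^{-g}\sum_j\ov{\mu_b(s_j)}s_j$, and the right-hand side of \eqref{schur-eq} is equal to $\lan s,s'\ran\mu_a(\vartheta_b)$.
This is the second formula.
\end{proof}

\begin{rem}
Let $v$ be an orthonormal frame, and compute $W_v$ using an orthonormal basis of $V$. Then \eqref{schur-eq} shows that the determinant of $\ev$ on
$H^0(A^\dagger,L)^{<d}_v$, with respect to our two metrics, has the absolute value
$$\Bigl(|W_v(0)|\cdot\prod_{a\in\Box_d}\bigl(d^g(\pi d)^{|a|}a!\bigr)^{-1/2}\Bigr)^{d^g}.$$
\end{rem}

\subsection{Estimate of the Gaussian sum}

\begin{proof}[Proof of Theorem D]
Set $r=\lfloor cd\rfloor$, and let $\Pi$ be the orthogonal projection of the Fock space onto the polynomials of degree $\le r$. By
Lemma \ref{sigma-lem}, the sections of total degree $\le r$ are spanned by the $f_{s,a}$ with $|a|\le r$. In Proposition \ref{gram-prop} the term
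$\la=0$ of the second formula is equal to the first formula. Hence, for every such section $f$,
\begin{equation}\label{diff-eq}
\bigl|\,\|f\|_\et^2-\|f\|_\dR^2\,\bigr|\le\|f\|_\dR^2\cdot\sum_{\la\neq 0}\|\Pi U_\la\Pi\|.
\end{equation}

Let $0<\theta<1$. If we multiply the weight of the Fock space by $e^{\theta\pi d|z|^2}$, then the $e_a$ stay orthogonal and their squared norms become
$(1-\theta)^{-|a|-g}$. Since $|z|^2+|z+\la|^2\ge|\la|^2/2$, we have
$$1\le e^{-\theta\pi d|\la|^2/4}\cdot e^{\theta\pi d|z+\la|^2/2}\cdot e^{\theta\pi d|z|^2/2}.$$
Let us insert this into the integral for $\lan U_\la h,h'\ran_F$, where $h,h'$ are polynomials of degree $\le r$. By \eqref{U-eq} and the Cauchy-Schwarz
inequality, we get
$$\|\Pi U_\la\Pi\|\le(1-\theta)^{-r-g}e^{-\theta\pi d|\la|^2/4}.$$
For $\la\neq 0$ we have $d|\la|^2\ge d\delta+(|\la|^2-\delta)$. So the sum in \eqref{diff-eq} is at most $Ce^{-\epsilon d}$, where
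$$C=(1-\theta)^{-g}\sum_{\la\neq 0}e^{-\theta\pi(|\la|^2-\delta)/4}, \qquad \epsilon=\theta\pi\delta/4+c\log(1-\theta).$$
Since $c<\pi\delta/4$, we have $\epsilon>0$ for sufficiently small $\theta$.
\end{proof}

\end{document}
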